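\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newproof{proof}{Proof}
\newproof{proofL}{Proof of Theorem~\ref{thm:large}}
\newproof{proofG}{Proof of Theorem~\ref{thm:general}}

\newcommand{\Mm}{\mathbb M_{n,r}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ll}{\mathcal L}
\newcommand{\sd}{\bigtriangleup}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{How many matroids have an $M(K_4)$-minor?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that almost every matroid has an $M(K_4)$-minor. The same holds with $M(K_4)$ replaced by any sparse paving matroid having at most four circuit--hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

Matroids capture what spanning trees of graphs and bases of vector spaces have in common. Formally, a matroid consists of a finite ground set and a non-empty family of subsets, its \emph{bases}, subject to one axiom.
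\begin{quote}
Given bases $B$ and $B'$ and an element $e\in B-B'$, some $f\in B'-B$ makes $(B-e)\cup f$ a basis.
\end{quote}
The bases share a size $r$, the \emph{rank}, and the other $r$-sets are the \emph{non-bases}. A non-basis is a \emph{circuit--hyperplane} if every exchange of a single element turns it into a basis. A matroid with no other non-bases is \emph{sparse paving}.

We say that \emph{almost every} matroid has a property if the proportion of matroids on $\{1,\ldots,n\}$ having it tends to one. Almost every graph contains any given graph, and in 2011 Mayhew, Newman, Welsh and Whittle~\cite{MNWW} proposed an analogue.

\begin{conj}\label{conj:main}
If $N$ is a sparse paving matroid, then almost every matroid has an $N$-minor.
\end{conj}

Pendavingh and van der Pol~\cite{PvdP:minor} verified this for $U_{2,k}$, $U_{3,6}$, $P_6$, $Q_6$ and $R_6$, and later~\cite{PvdP:bases} for all uniform matroids. That left two cases with rank three and six elements, the whirl $\mathcal W^3$ and the graphic matroid $M(K_4)$. Critchlow~\cite{Critchlow} found $\mathcal W^3$, among other minors, in almost every \emph{sparse paving} matroid. Most recently van der Pol~\cite{vdP} proved that almost every matroid has at least one of $\mathcal W^3$ and $M(K_4)$ as a minor.

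The case of $M(K_4)$ presents a particular difficulty. The usual way to show that a class of matroids is small is to compare it with the bound
\[ \log m_n \geq \frac 1n \binom n{\lfloor n/2\rfloor} \]
on the number $m_n$ of all matroids, which comes from work of Knuth~\cite{Knuth} and of Graham and Sloane~\cite{GS}. (Our logarithms are binary.) But it was shown in~\cite{PvdP:minor} that the matroids with no $M(K_4)$-minor satisfy this same bound, up to a factor $1-o(1)$ on the right. Our main result settles this case.

\begin{thm}\label{thm:k4}
Almost every matroid has an $M(K_4)$-minor.
\end{thm}

Base-orderable matroids have no $M(K_4)$-minor (see~\cite{BS}), so they form a vanishing proportion of all matroids. We obtain Theorem~\ref{thm:k4} from a more general statement.

\begin{thm}\label{thm:general}
Let $N$ be a sparse paving matroid whose circuit--hyperplanes are $S_0,S_1,\ldots,S_m$. Suppose that for some $Z\subseteq E(N)$ the sets $S_1\sd Z,\ldots,S_m\sd Z$ are pairwise disjoint, and at most three of them are contained in $S_0\sd Z$. Then almost every matroid has an $N$-minor.
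\end{thm}

When $m=3$ the hypothesis always holds: let $Z$ consist of the elements lying in at least two of $S_1,S_2,S_3$. When $m\leq 2$ we may take $Z=S_m$. Since uniform matroids are covered by~\cite{PvdP:bases}, we obtain the following.

\begin{cor}
Conjecture~\ref{conj:main} holds whenever $N$ has at most four circuit--hyperplanes. In particular it holds for $M(K_4)$, for $\mathcal W^3$, and for every other sparse paving matroid with at most six elements.
\end{cor}

The full conjecture remains open. For instance, our results do not cover the Fano matroid.

Our approach is suggested by two arguments that Funk, Mayhew and Noble~\cite{FMN} use to count delta-matroids. First, they show that the examples coming from stable sets, although very numerous, are outnumbered by examples with an extra feature. The feature reveals which construction was used, and so prevents double counting. In the same spirit we create an $N$-minor by forcing one new circuit--hyperplane, and the minor reveals where this was done. Second, they give short descriptions of delta-matroids by combining the procedure of Kleitman and Winston~\cite{KW} with certificates of infeasibility, following Bansal, Pendavingh and van der Pol~\cite{BPvdP}. We use descriptions of this kind to control the non-bases that must be erased to make room for the new circuit--hyperplane. There turn out to be $2^{n-o(n)}$ places to put it, while the erased non-bases can be restored in at most $2^{0.77n}$ ways.

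\section{Preliminaries}

Our terminology is that of Oxley~\cite{Oxley}. We write $\rk$ and $\cl$ for rank and closure, $[n]$ for $\{1,\ldots,n\}$, and $\Mm$ for the set of matroids on $[n]$ with rank $r$. Part (i) of the next theorem is from~\cite{PvdP:sparse}. The other parts are from~\cite{PvdP:bases}, with the statement about cocircuits following by duality.

\begin{thm}[Pendavingh and van der Pol]\label{thm:known}
There is a constant $c>0$ such that almost every matroid on $[n]$
\begin{enumerate}
\item[(i)] has rank $r$ satisfying $|r-n/2|\leq\sqrt n$,
\item[(ii)] has at least $\frac cn\binom nr$ non-bases, and
\item[(iii)] has no circuit or cocircuit with fewer than $c\log n$ elements.
\end{enumerate}
\end{thm}

From now on $n$ is large and $|r-n/2|\leq\sqrt n$, and all estimates are uniform in $r$. We put $g=c\log n$ and $v=\binom nr=\Theta(2^n/\sqrt n)$.

The \emph{vertices} of the Johnson graph $J(n,r)$ are the $r$-subsets of $[n]$, two being adjacent when they share $r-1$ elements. We fix an ordering of the vertices. Let $\Gamma(X)$ be the set of neighbours of $X$, and let $\Gamma[X]=\Gamma(X)\cup\{X\}$. By a \emph{clique} we always mean a maximal one: it consists either of all vertices containing a given $(r-1)$-set, or of all vertices contained in a given $(r+1)$-set. We use the following facts without further comment.
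\begin{enumerate}
\item A clique has between $n/3$ and $n$ vertices. Each vertex lies in $n$ cliques, and each edge lies in two.
\item Two cliques share at most two vertices, and a vertex outside a clique has at most two neighbours in it.
\item The set $\Gamma(X)$ is an $r\times(n-r)$ grid, with $(X-x)\cup y$ in \emph{row} $x$ and \emph{column} $y$. The rows and columns are the cliques through $X$, with $X$ removed. Two vertices of $\Gamma(X)$ are adjacent exactly when they share a row or column.
\item The graph $J(n,r)$ has a proper colouring with $n$ colours~\cite{GS}.
\end{enumerate}

A \emph{cluster} of a matroid in $\Mm$ is the vertex set of a component of the subgraph induced by its non-bases. The clusters with one vertex are the circuit--hyperplanes. The next lemma appears in~\cite{PvdP:bases}.

\begin{lem}\label{lem:clusters}
A set $U$ of vertices is the set of non-bases of a matroid if and only if the same is true of each component of the subgraph induced by $U$.
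\end{lem}

Thus we may \emph{erase} any clusters, turning their vertices into bases. Call a vertex $Y$ \emph{free} if $\Gamma[Y]$ contains no non-basis. By the lemma, we may also \emph{add} any stable set of free vertices as circuit--hyperplanes.

A clique is \emph{dependent} if it consists of non-bases. Equivalently, its $(r-1)$-set is dependent or its $(r+1)$-set is non-spanning. If $Y$ and $Y'$ are adjacent non-bases, then $\rk(Y\cap Y')+\rk(Y\cup Y')\leq 2r-2$, so they lie in a common dependent clique. Hence a cluster with more than one vertex is a union of dependent cliques. Such a cluster is \emph{small} if it contains at most $\log n$ cliques, and \emph{large} otherwise.

A vertex is \emph{private} if it lies in exactly one dependent clique. Every non-basis adjacent to a private vertex lies in that clique. In particular, private vertices of different cliques are not adjacent. To \emph{mark} a dependent clique is to choose one of its private vertices, called its \emph{mark}.

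Pendavingh and van der Pol~\cite{PvdP:bases} obtain many encodings of one matroid by representing a connected set of non-bases by any one of its vertices. We use the following version of their idea.

\begin{lem}\label{lem:search}
Let $U$ be a union of small or large clusters of $M$, and mark some of the cliques in $U$. Let $T\subseteq U$ be a stable set containing the marks, and let $M_T$ be obtained by erasing $U$ and adding $T$. Suppose that $R\subseteq U$ meets every cluster in $U$, contains every unmarked clique in $U$, and contains a mark only if it contains the clique of that mark.

Then $M$ is determined by $M_T$, $R$ and a word of length $|T|$ over $\{0,1,2\}$ having no more non-zero letters than there are marks.
\end{lem}

\begin{proof}
Repeatedly examine the first unexamined non-basis $Y$ of $M_T$ that lies outside $R$ and has a neighbour in $R$. As $R\subseteq U$, we have $Y\in T$. If $Y$ is not a mark, write $0$. If $Y$ is the mark of a clique $\ell$, then the first neighbour of $Y$ in $R$ lies in $\ell$. Write $1$ or $2$ to say which of the two cliques through this edge is $\ell$, and add $\ell$ to $R$. The conditions on $R$ continue to hold.

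If $R\neq U$, then some edge joins $R$ to $U-R$. It lies in a dependent clique that is not contained in $R$. This clique is marked, and its mark is unexamined, outside $R$ and adjacent to $R$. So the process stops only when $R=U$, and then $M$ is known. We pad the word with zeros.\qed
\end{proof}

\section{How many non-bases lie in large clusters?}

Erasing a large cluster could destroy too much information for our purposes. In this section we show that such clusters can be avoided.

\begin{thm}\label{thm:large}
Fix $k$. Only $o(|\Mm|)$ matroids in $\Mm$ satisfy Theorem~\ref{thm:known}(iii) and have more than $v/n^k$ vertices in large clusters.
\end{thm}

Let $M$ be such a matroid, let $U$ be the union of its large clusters, and put $u=|U|$. Let $P$ be the matroid whose set of non-bases is $U$. Until the end of this section, matroid terms refer to $P$. Every basis of $M$ is a basis of $P$, so all circuits and cocircuits have at least $g$ elements. The dual $P^*$ also has $u$ non-bases, and the two lemmas below apply to it as well.

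We will describe $P$ by listing families of sets. Since $\sum_{i\leq j}\binom ai\leq(ea/j)^j$ and $2^n/u\leq n^{O(1)}$, a family of $j$ subsets of $[n]$ can be listed using
\begin{equation}\label{eq:list}
O\big((j+u/n^2)\log n\big)
\end{equation}
bits.

The \emph{depth} of a circuit $C$ is $r-|C|$. When the depth is positive, let $d(C)$ be the least size of the complement of a hyperplane containing $C$, so that $d(C)\geq g$. A circuit of positive depth is \emph{ordinary} if $|\cl(C)|<0.9n$, and \emph{low} if $d(C)<\sqrt n$.

\begin{lem}\label{lem:circuits}
The number of ordinary circuits is $O(u/n)$ for depth one, $O(u/(ng))$ for depth two, and $O(u/(ng^2))$ for all greater depths together. Only $O(u/n^{3/2})$ ordinary circuits of depth two are not low.
\end{lem}

\begin{proof}
Let $C$ be ordinary with depth $i$, and put $d=d(C)$. The matroid $P/C$ has rank $i+1$. Let $f_j$ count its independent $j$-sets, so $f_1>n/10$. A flat of $P/C$ with rank $j\leq i$ omits at least $d+i-j$ elements. Hence $(j+1)f_{j+1}\geq(d+i-j)f_j$, and
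\[ f_i\geq\frac n{10}\prod_{j=1}^{i-1}\frac{d+j}{j+1}. \]
Each set counted by $f_i$, together with $C$, forms a non-basis whose only circuit is $C$. So the sum of these numbers over all ordinary circuits is at most $u$. Every factor in the product is at least one, and the bounds follow.\qed
\end{proof}

We can afford $o(u/n)$ bits, so~\eqref{eq:list} is too expensive for the low circuits of depth two. For these we use the procedure of Kleitman and Winston~\cite{KW}, as in~\cite{BPvdP,FMN}, but run it inside the largest hyperplanes.

\begin{lem}\label{lem:container}
Let $i\in\{1,2\}$ and let $\Cc$ be a family of $O(u/(n\sqrt g))$ low circuits of depth $i$. Given the hyperplanes that omit fewer than $\sqrt n$ elements, $o(u/n)$ bits suffice to specify a family of dependent $(r-i)$-sets containing $\Cc$.
\end{lem}

\begin{proof}
Let $\Omega_j$ be the family of $(r-j)$-subsets of the given hyperplanes. Then $\Omega_0\subseteq U$ and $\Cc\subseteq\Omega_i$. For $j\in\{1,2\}$, each member of $\Omega_j$ lies in at least $n/4$ members of $\Omega_{j-1}$. Hence $|\Omega_1|\leq4u$ and $|\Omega_2|\leq16u$.

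Suppose that $A\subseteq\Omega_i$ and $|A|\geq32u/n$. For $K\in\Omega_{i-1}$, let $a_K$ count the members of $A$ contained in $K$. Then $\sigma=\sum a_K\geq n|A|/4\geq8u$, and the Cauchy--Schwarz inequality gives
\[ \sum_K a_K(a_K-1)\geq\frac{\sigma^2}{4u}-\sigma\geq\frac{n^2|A|^2}{128u}. \]
So the subgraph of $J(n,r-i)$ induced by $A$ has a vertex of degree at least $n^2|A|/(128u)$.

Given a stable set $L\subseteq\Omega_i$, start with $A=\Omega_i$ and $S=\emptyset$. While $|A|\geq32u/n$, remove from $A$ its first vertex of maximum induced degree. If that vertex is in $L$, put it in $S$ and remove its neighbours too. Each addition to $S$ multiplies $|A|$ by at most $1-n^2/(128u)$, so $|S|=O(u\log n/n^2)$. At the end $L\subseteq S\cup A$. Moreover $S$ determines $A$, because running the procedure with $S$ in place of $L$ gives the same steps.

Now list the flats that are closures of at least $\log n$ members of $\Cc$. By~\eqref{eq:list} this takes $o(u/n)$ bits, and all $(r-i)$-subsets of these flats are dependent. Adjacent circuits have the same closure, so the remaining members of $\Cc$ split into at most $\log n$ stable sets. Listing the set $S$ for each takes $O(u\log^3n/n^2)$ bits in all. This specifies a family of $O(u\log n/n)$ sets containing the remaining members. Selecting them from that family takes
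\[ O\Big(\frac u{n\sqrt g}\log(\sqrt g\log n)\Big)=o(u/n) \]
further bits.\qed
\end{proof}

\begin{proofL}
We replace $U$ by a stable set in many ways, and give a short description from which $M$ can be recovered. The description begins with $u$. Each of its $O(\log n)$ parts is preceded by its length, at negligible cost.

First record the ranks in $P$ and $P^*$ of all sets with at least $0.9n$ elements. This takes $O(n2^{n/2})$ bits. It identifies the hyperplanes needed in Lemma~\ref{lem:container}, and certifies the dependence of every circuit of positive depth that is not ordinary. Next apply Lemma~\ref{lem:container} to the low ordinary circuits of depth two, and list all other ordinary circuits of depth at least two. Do the same in $P^*$. By Lemma~\ref{lem:circuits}, we have used $o(u/n)$ bits.

All dependent sets with at most $r-2$ elements are now known and, dually, so are all non-spanning sets with at least $r+2$ elements. So we know the hyperplanes with at least $r+2$ elements. Also, whenever a clique is known to be dependent, we can tell whether its $(r-1)$-set is a circuit, or its $(r+1)$-set a hyperplane.

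Let $\Ll$ be the set of cliques corresponding to ordinary circuits of depth one in $P$ or $P^*$. Then $|\Ll|=O(u/n)$, and every dependent clique outside $\Ll$ is known. A member of $\Ll$ inherits the value $d$, and the term low, from its circuit. At every stage we apply the following rule and its dual as often as possible:
\begin{quote}
an $(r-1)$-set lying in two known hyperplanes is dependent.
\end{quote}

Consider $\ell\in\Ll$. By duality, suppose that it corresponds to a circuit $K$ of $P$. The hyperplanes that have more than $r$ elements and do not correspond to members of $\Ll$ are all known. If two of them contain $K$, the rule finds $\ell$. Otherwise call $\ell$ \emph{open}. In that case let $H$ be the one such hyperplane containing $K$ or, if there is none, any hyperplane containing $K$.

The other hyperplanes containing $K$ cover $[n]-H$, and each has $r$ or $r+1$ elements. So there are at least $d(K)/2$ of them. Those with $r$ elements are private vertices of $\ell$. Those with $r+1$ elements correspond to members of $\Ll$, which we call the \emph{partners} of $\ell$. An open clique is \emph{thin} if it has at least $d/4$ private vertices, and \emph{thick} otherwise. A thick clique has at least $d/4$ partners, and the rule finds it once two of them are known.

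Let $U_0$ consist of the vertices of $U$ in no thin clique. Choose a stable set $T_0\subseteq U_0$ of size $\lceil|U_0|/n\rceil$. Form $T$ by taking one mark from each thin clique together with any subset of $T_0$. Then $T$ is stable. If $p(\ell)$ is the number of private vertices of $\ell$, the number of choices for $T$ is $2^G$, where
\[ G=|T_0|+\sum_{\ell\text{ thin}}\log p(\ell). \]
Suppose that there are $h$ thin cliques, of which $h'$ are not low. Then
\begin{equation}\label{eq:G}
G\geq|T_0|+h\geq\max\{|T|,u/n\},\qquad h=o(G),\qquad h'\log n=O(G).
\end{equation}

To describe the thick cliques, select each member of $\Ll$ independently with probability $n^{-1/4}$. By Chebyshev's inequality, a thick clique that is not low has fewer than two selected partners with probability $O(n^{-1/4})$. So for some outcome there are only $O(u/n^{5/4})$ selected cliques and such failures. We list them using $o(u/n)$ bits. Any dependent clique that is still unknown is now open, and is either low or thin.

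Select each open clique that is low or thin independently with probability $g^{-1/2}$. A low thick clique has fewer than two known or selected partners with probability $O(g^{-1/2})$. By Markov's inequality, there is an outcome in which these failures and the selected low cliques number $O(u/(n\sqrt g))$, while the other selected cliques number $O(h'/\sqrt g)$. Apply Lemma~\ref{lem:container} to the former, in $P$ and in $P^*$, and list the latter. By~\eqref{eq:G} this takes $o(G)$ bits. Only thin cliques can now be unknown.

At most $h/\log n$ large clusters consist entirely of thin cliques. List one clique from each, using $o(G)$ bits. The union $R$ of the known cliques then satisfies the conditions of Lemma~\ref{lem:search}. The word in that lemma has length at most $G$ and has $o(G)$ non-zero letters, so it too takes $o(G)$ bits.

Thus $M$ yields $2^G$ distinct matroids $M_T$, each of which determines $M$ with the help of $o(G)$ bits. These estimates are uniform in $M$. So for large $n$, at most $2^{-t/2}|\Mm|$ matroids $M$ have $\lfloor G\rfloor=t$. Summing over $t\geq\lfloor v/n^{k+1}\rfloor$ completes the proof.\qed
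\end{proofL}

\section{What does a typical neighbourhood look like?}

In this section $M$ is chosen uniformly from $\Mm$. Its distribution is invariant under permutations of $[n]$, and we use this symmetry repeatedly.

A vertex $Y$ is \emph{$j$-tight} if $\Gamma[Y]$ contains exactly $j$ non-bases and all of them are circuit--hyperplanes. These are the \emph{parents} of $Y$. For such a vertex, $\delta(Y)$ denotes the number of vertices of $\Gamma[Y]$ that are free once the parents are erased. Let $p_j$ be the probability that a given vertex is $j$-tight.

Adding a free vertex $Y$ gives a bijection to the matroids in which $Y$ is a circuit--hyperplane. A clique contains at most one circuit--hyperplane, so $p_0\leq3/n$. Similarly, adding any free vertex of $\Gamma[Y]$ shows that
\begin{equation}\label{eq:switch}
\Pr(Y\text{ is $1$-tight},\ \delta(Y)=j)=j\Pr(Y\text{ is free},\ \delta(Y)=j).
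\end{equation}
For $D\geq1$, let $B_D$ be the set of $1$-tight vertices with $\delta\leq D$, and put $\beta_D=\Pr(Y\in B_D)$.

\begin{lem}\label{lem:moment}
For every clique $\ell$,
\[ \Ex|\ell\cap B_D|^2\leq n\beta_D+O\big(D(\beta_D+p_2)\big). \]
Furthermore $\beta_D=O(\sqrt D/n)$ and $\Pr(Y\text{ is free},\ \delta(Y)\geq D)=O(1/(n\sqrt D))$.
\end{lem}

\begin{proof}
Fix $Y'$ and count the pairs $(M,Y)$ with $Y\in\Gamma(Y')$ and $Y,Y'\in B_D$. If the two vertices have the same parent, then $Y$ is counted by $\delta(Y')$. There are at most $D\beta_D|\Mm|$ such pairs.

If the parents differ, erase the parent of $Y$ and add $Y$. Now $Y'$ is $2$-tight. To reverse this, we choose $Y$ from the two parents of $Y'$, erase it, and add one of at most $D$ free vertices of $\Gamma[Y]$. So there are at most $2Dp_2|\Mm|$ pairs of this kind.

By symmetry, any two adjacent vertices both lie in $B_D$ with probability at most $D(\beta_D+2p_2)/(r(n-r))$. This gives the first bound. It implies that $(n\beta_D/3)^2\leq n\beta_D+O(D)$, which gives the second. By~\eqref{eq:switch}, the probability that $Y$ is free and $D\leq\delta(Y)\leq2D$ is at most $\beta_{2D}/D$. Summing over $D,2D,4D,\ldots$ gives the third.\qed
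\end{proof}

Put $\nu=\lceil20\log n\rceil$.

\begin{lem}\label{lem:konig}
The probability that $Y$ is free, and either $\delta(Y)>\nu n$ or more than $\nu$ cliques through $Y$ each contain more than $\nu+1$ free vertices, is at most $n^{-20}$.
\end{lem}

\begin{proof}
In either case the free vertices of $\Gamma(Y)$ cannot be covered by $\nu$ rows and columns. By K\H onig's theorem they include a stable set of size $\nu$. Adding its subsets gives $2^\nu$ matroids. From each we recover $M$ by erasing all circuit--hyperplanes in $\Gamma(Y)$.\qed
\end{proof}

Together with~\eqref{eq:switch}, this yields
\begin{equation}\label{eq:tail}
\Pr(Y\text{ is $1$-tight},\ Y\notin B_{\nu n})\leq n^{-18}.
\end{equation}

\begin{lem}\label{lem:tight}
$p_1+p_2=O(n^{-1/5}\log n)$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:moment} and~\eqref{eq:tail} give $p_1=O(\sqrt{\nu/n})$. Put $D=n^{2/5}$, and suppose that $Y$ is $2$-tight with parents $Y_1$ and $Y_2$.

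The case $\delta(Y)\leq10D$ has probability at most $100D^2p_0=O(n^{-1/5})$, as we see by erasing the parents. If $\Gamma(Y)$ contains at least $D$ free vertices, then adding any one of them makes $Y$ a $3$-tight vertex, and this can be reversed in at most three ways. So that case has probability at most $3/D$.

In the remaining case, more than $9D$ of the vertices counted by $\delta(Y)$ are not free in $M$. They lie in the four cliques that contain $Y$ and a parent. One of these cliques, say $\ell$ with $Y_1\in\ell$, contains more than $2D$ of them, and at most two vertices of $\ell$ are adjacent to $Y_2$. So after erasing $Y_1$ alone, $\ell$ has at least $D$ free vertices, including $Y_1$. By symmetry, the probability of this case is at most
\[ n\sum_{\ell\ni Y}\Pr(Y\text{ is free and $\ell$ has at least $D$ free vertices}). \]
By Lemmas~\ref{lem:moment} and~\ref{lem:konig}, this is $O(\nu/\sqrt D)+n^{-18}=O(n^{-1/5}\log n)$.\qed
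\end{proof}

Next we compare small clusters with tight vertices.

\begin{lem}\label{lem:small}
The probability that $Y$ lies in a small cluster with exactly $j$ cliques is at most $(12/n)^j(p_1+p_2)$. The probability that $Y$ and $Y'$ lie in distinct clusters, each a single clique, is at most $(12/n)^2\Pr(Y\text{ and }Y'\text{ are $1$-tight})$.
\end{lem}

\begin{proof}
Suppose that $Y$ contains two dependent $(r-1)$-sets. By submodularity, either their intersection is dependent or $\rk(Y)\leq r-2$. In both cases the cluster of $Y$ has at least $n/3$ cliques. By this and its dual, a vertex of a small cluster lies in at most two dependent cliques.

Each clique of a small cluster has at least $n/3-2\log n-1\geq n/4$ private vertices other than $Y$. Mark all $j$ cliques of the cluster of $Y$ with such vertices, erase the cluster and add the marks. This gives at least $(n/4)^j$ matroids in which $Y$ is $1$-tight or $2$-tight. By Lemma~\ref{lem:search} with $R=\{Y\}$, each arises from at most $3^j$ matroids. For the second statement, treat both clusters in this way and take $R=\{Y,Y'\}$.\qed
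\end{proof}

A \emph{corner} of a vertex $X$ is a $2$-tight vertex of $\Gamma(X)$ whose parents both lie in $\Gamma(X)$. We call $X$ \emph{bad} if it has more than $n/\log^3n$ corners, or if $\Gamma[X]$ meets more than $n/\log^3n$ small clusters. It will be essential that the next bound is $o(1/n)$.

\begin{lem}\label{lem:bad}
A given vertex $X$ is bad with probability $O(n^{-6/5}\log^8n)$.
\end{lem}

\begin{proof}
A corner $Y$ of $X$ has one parent $Y_1$ in its row and the other, $Y_2$, in its column. Then $X$ is the only vertex apart from $Y$ satisfying $Y\cap Y_1\subseteq X\subseteq Y\cup Y_2$. So each $2$-tight vertex is a corner of at most two vertices, and $X$ has at most $2p_2$ corners on average.

By Lemma~\ref{lem:small}, the expected number of small clusters that meet $\Gamma[X]$ and have at least two cliques is $O(p_1+p_2)$. By Lemma~\ref{lem:tight} and Markov's inequality, each of these two counts exceeds $n/(2\log^3n)$ with probability $O(n^{-6/5}\log^4n)$.

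Let $\kappa$ count the clusters that are single cliques and meet $\Gamma[X]$. Each of them meets $\Gamma(X)$. By Lemma~\ref{lem:small} and~\eqref{eq:tail},
\[ \Ex\big(\kappa(\kappa-1)\big)\leq(12/n)^2\,\Ex|\Gamma(X)\cap B_{\nu n}|^2+o(1). \]
Apply the Cauchy--Schwarz inequality over the $r$ rows of $\Gamma(X)$, followed by Lemmas~\ref{lem:moment} and~\ref{lem:tight}. This shows that the right side is $O(\nu n(p_1+p_2))+o(1)=O(n^{4/5}\log^2n)$. Hence $\kappa>n/(2\log^3n)$ with probability $O(n^{-6/5}\log^8n)$.\qed
\end{proof}

For fixed $k\geq2$, call a matroid in $\Mm$ \emph{$k$-typical} if it has at least $cv/(2n)$ circuit--hyperplanes, at most $v/n^k$ vertices in large clusters, and at most $v/n^{1.1}$ bad vertices.

\begin{cor}\label{cor:typical}
Almost every matroid has rank within $\sqrt n$ of $n/2$ and is $k$-typical.
\end{cor}

\begin{proof}
Apply Markov's inequality to Lemmas~\ref{lem:small} and~\ref{lem:bad}, using Lemma~\ref{lem:tight}. With probability $1-o(1)$, at most $v/n^{1.1}$ vertices are bad or lie in small clusters. The rest follows from Theorems~\ref{thm:known} and~\ref{thm:large}.\qed
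\end{proof}

\section{How many matroids have no $N$-minor?}

We now prove Theorem~\ref{thm:general}. Let $N$, $Z$ and $S_0,\ldots,S_m$ be as in its statement, let $s$ be the rank of $N$, and put $P_i=S_i\sd Z$. Implied constants may depend on $N$. Fix an $(m+3)$-typical matroid $M\in\Mm$. Let $I$ be its set of circuit--hyperplanes, and put $\mu=|I|/v\geq c/(2n)$.

A \emph{placement} consists of an injection $\phi:E(N)\to[n]$ and an $(r-s)$-set $Q$ disjoint from its image. For $S\subseteq E(N)$ we write $\hat S=Q\cup\phi(S)$. The vertices $\hat S$ with $|S|=s$ form the \emph{window} of the placement. A placement \emph{displays} $N$ in a matroid if the non-bases in its window are exactly $\hat S_0,\ldots,\hat S_m$. In that case, contracting $Q$ and restricting to the image of $\phi$ gives an $N$-minor.

In the next two lemmas the placement is uniformly random. We use the fact that a vertex chosen uniformly from at least $n/4$ vertices of a clique belongs to $I$ with probability at most $4/n$. The first lemma is proved by averaging, a method that Critchlow~\cite{Critchlow} used for $\mathcal W^3$.

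\begin{lem}\label{lem:lower}
$\Pr(\hat S_1,\ldots,\hat S_m\in I)=\Omega(n^{-m})$.
\end{lem}

\begin{proof}
We may assume that $m\geq2$. Given a set $K$ and fixed $a,b$ with $|K|-a+b=r$, choose uniformly an $a$-subset $A$ of $K$ and a $b$-subset $B$ of $[n]-K$. Let $f_{a,b}(K)$ be the probability that $(K-A)\cup B\in I$. If $a+b\geq2$ and $F$ is a set of bounded size, then
\begin{equation}\label{eq:collide}
\Pr\big((K-A)\cup B\in I\text{ and }(A\cup B)\cap F\neq\emptyset\big)=O(n^{-2}).
\end{equation}
Indeed, any one of the chosen elements lies in $F$ with probability $O(1/n)$, and we may reveal a different one last.

Put $a_i=|Z-S_i|$ and $b_i=|S_i-Z|$, so that $b_i-a_i$ does not depend on $i$. Renumber $S_1,\ldots,S_m$ so that $a_1$ is least. For $i\geq2$, the sets $P_1$ and $P_i$ are disjoint, and so
\[ a_i+b_i\geq a_1+b_i=\tfrac12|S_1\sd S_i|\geq2. \]

Fix $i\geq2$ and put $\epsilon=1/(5m)$. Form $K$ from $\hat Z$ by deleting a uniformly random set $A'$ of $a_i-a_1$ elements. Whatever the placement, $A'\subseteq\hat S_1$ with the same probability $1-o(1)$. Given this event, $(K,\hat S_1)$ is uniform among the pairs with $|K-\hat S_1|=a_1$ and $|\hat S_1-K|=b_i$. Since $\Pr(\hat S_1\in I)=\mu$, it follows that
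\[ \Pr\big(f_{a_1,b_i}(K)<\epsilon\mu\mid\hat S_1\in I\big)\leq\epsilon+o(1). \]
So, given $\hat S_1\in I$, with probability at least $1-2\epsilon-o(1)$ the set $\hat Z$ is such that at least half the choices of $A'$ give $f_{a_1,b_i}(K)\geq\epsilon\mu$. For such a set, average over $A'$ and use~\eqref{eq:collide} to discard the choices in which $B$ meets $A'$. This gives
\begin{equation}\label{eq:popular}
f_{a_i,b_i}(\hat Z)\geq\epsilon\mu/2-O(n^{-2}).
\end{equation}

Therefore, with probability at least $\mu/2$, we have $\hat S_1\in I$ and~\eqref{eq:popular} holds for every $i\geq2$. This event depends only on $\hat Z$ and $\phi(P_1)$. Now reveal $\phi(P_2),\ldots,\phi(P_m)$ in turn. Each is a uniform choice of $A\cup B$ for $\hat Z$, subject to avoiding a bounded set. By~\eqref{eq:collide} and~\eqref{eq:popular}, each step gives a member of $I$ with probability $\Omega(1/n)$.\qed
\end{proof}

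\begin{lem}\label{lem:upper}
For every vertex $X$, we have $\Pr(\hat S_1,\ldots,\hat S_m\in I\mid\hat S_0=X)=O(n^{1-m})$.
\end{lem}

\begin{proof}
If three indices $i\geq1$ satisfy $P_i\subseteq P_0$, discard one of them. We order the remaining indices so that each set $S_i\sd S_0=P_i\sd P_0$ has an element $e_i$ belonging to no earlier one. Begin with the indices satisfying $P_i\subseteq P_0$. There are at most two and their sets are distinct, so they can be ordered suitably. For every other index take $e_i\in P_i-P_0$.

Given $\hat S_0=X$, we have $\hat S_i=X\sd\phi(S_i\sd S_0)$. Fixing $\phi$ on all elements but $e_i$ determines the earlier vertices, and leaves $\hat S_i$ uniform on at least $n/4$ vertices of a clique. So each of at least $m-1$ indices contributes a factor of at most $4/n$.\qed
\end{proof}

Call a placement \emph{useful} if $\hat S_1,\ldots,\hat S_m\in I$, the vertex $\hat S_0$ is not bad, and no large cluster meets $\Gamma[\hat S_0]$ or the window. A \emph{target} is a vertex equal to $\hat S_0$ for some useful placement.

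\begin{cor}\label{cor:targets}
The matroid $M$ has $\Omega(v/n)$ targets.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:upper}, the probability that $\hat S_1,\ldots,\hat S_m\in I$ and $\hat S_0$ is bad is $O(n^{1-m}n^{-1.1})$. A large cluster meets $\Gamma[\hat S_0]$ or the window with probability $O(n^2n^{-m-3})$. Both are $o(n^{-m})$. So by Lemma~\ref{lem:lower}, a placement is useful with probability $\Omega(n^{-m})$. By Lemma~\ref{lem:upper} again, each target accounts for only $O(n^{1-m}/v)$ of this probability.\qed
\end{proof}

\begin{proofG}
Let $\mathcal N$ be the set of $(m+3)$-typical matroids in $\Mm$ with no $N$-minor. For each $M\in\mathcal N$ and each target $X$ of $M$, fix a useful placement with $\hat S_0=X$. Erase every cluster that meets $\Gamma[X]$ or the window, except for the circuit--hyperplanes $\hat S_1,\ldots,\hat S_m$. None of these exceptions lies in $\Gamma[X]$, so $X$ is now free. Add $X$, and call the resulting matroid $M'$. The placement displays $N$ in $M'$. We bound the number of pairs $(M,X)$ that produce a given $M'$.

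Choose any placement displaying $N$ in $M'$. It does not display $N$ in $M$, so $M$ and $M'$ differ at some vertex of its window. A small cluster has diameter at most $\log n$, so every vertex at which they differ is within distance $O(\log n)$ of $X$. Hence there are only $n^{O(\log n)}$ possibilities for $X$ and the useful placement.

As $X$ is not bad, at most $n/\log^3n+O(1)$ small clusters were erased. Each can be specified with $O(\log^2n)$ bits: start from a vertex at bounded distance from $X$, and name the cliques in an order in which each meets what came before. A bounded number of further bits specifies the circuit--hyperplanes of $M$ in the window. So after $2^{o(n)}$ choices we know the matroid $M''$ obtained from $M$ by erasing only the set $L$ of its circuit--hyperplanes in $\Gamma(X)$.

It remains to count the possibilities for $L$. Let $\Phi$ be the set of vertices of $\Gamma(X)$ that are free in $M''$. Then $L\subseteq\Phi$, and $L$ has at most one vertex in each row and column. A vertex of $\Phi-L$ whose row and column both meet $L$ is a corner of $X$ in $M$. For each such vertex, set aside the member of $L$ in its row. At most $n/\log^3n$ members are set aside, and they can be listed with $o(n)$ bits. Let $L'$ be the rest of $L$.

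There are at most $2^r$ choices for the set of rows meeting $L'$. Each column meeting $L'$ contains exactly one vertex of $\Phi$ in these rows. For a chosen row $x$, let $c_x$ count the columns that have exactly one vertex of $\Phi$ in the chosen rows, this vertex being in row $x$. Then $\sum c_x\leq n-r$. Since $j\leq3^{j/3}$ for every integer $j\geq0$, the number of possibilities for $L'$ with these rows is at most $\prod c_x\leq3^{(n-r)/3}$.

Thus the number of pairs producing $M'$ is at most
\[ 2^{o(n)}\,2^r\,3^{(n-r)/3}\leq2^{0.77n}, \]
because $\frac12+\frac16\log3<0.765$. By Corollary~\ref{cor:targets},
\[ |\mathcal N|\cdot\Omega(v/n)\leq2^{0.77n}|\Mm|. \]
So $|\mathcal N|\leq2^{-n/5}|\Mm|$ for large $n$. Summing over $r$ and applying Corollary~\ref{cor:typical} proves the theorem, and with it Theorem~\ref{thm:k4}.\qed
\end{proofG}

\begin{thebibliography}{99}

\bibitem{BPvdP}
N.~Bansal, R.~A. Pendavingh and J.~G. van der Pol.
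\newblock On the number of matroids.
\newblock \textit{Combinatorica}, \textbf{35} (2015) 253--277.

\bibitem{BS}
J.~E. Bonin and T.~J. Savitsky.
\newblock An infinite family of excluded minors for strong base-orderability.
\newblock \textit{Linear Algebra and its Applications}, \textbf{488} (2016) 396--429.

\bibitem{Critchlow}
W.~Critchlow.
\newblock Minors of asymptotically almost all sparse paving matroids.
\newblock arXiv:1605.02414 (2016).

\bibitem{FMN}
D.~Funk, D.~Mayhew and S.~D. Noble.
\newblock How many delta-matroids are there?
\newblock \textit{European Journal of Combinatorics}, \textbf{69} (2018) 149--158.

\bibitem{GS}
R.~L. Graham and N.~J.~A. Sloane.
\newblock Lower bounds for constant weight codes.
\newblock \textit{IEEE Transactions on Information Theory}, \textbf{26} (1980) 37--43.

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston.
\newblock On the number of graphs without 4-cycles.
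\newblock \textit{Discrete Mathematics}, \textbf{41} (1982) 167--172.

\bibitem{Knuth}
D.~E. Knuth.
\newblock The asymptotic number of geometries.
\newblock \textit{Journal of Combinatorial Theory Series A}, \textbf{16} (1974) 398--400.

\bibitem{MNWW}
D.~Mayhew, M.~Newman, D.~Welsh and G.~Whittle.
\newblock On the asymptotic proportion of connected matroids.
\newblock \textit{European Journal of Combinatorics}, \textbf{32} (2011) 882--890.

\bibitem{Oxley}
J.~G. Oxley.
\newblock \textit{Matroid theory}, 2nd edition.
\newblock Oxford University Press, Oxford (2011).

\bibitem{PvdP:minor}
R.~A. Pendavingh and J.~G. van der Pol.
\newblock Counting matroids in minor-closed classes.
\newblock \textit{Journal of Combinatorial Theory Series B}, \textbf{111} (2015) 126--147.

\bibitem{PvdP:sparse}
R.~A. Pendavingh and J.~G. van der Pol.
\newblock On the number of matroids compared to the number of sparse paving matroids.
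\newblock \textit{The Electronic Journal of Combinatorics}, \textbf{22} (2015) \#P2.51.

\bibitem{PvdP:bases}
R.~A. Pendavingh and J.~G. van der Pol.
\newblock On the number of bases of almost all matroids.
\newblock \textit{Combinatorica}, \textbf{38} (2018) 955--985.

\bibitem{vdP}
J.~G. van der Pol.
\newblock Almost every matroid has an $M(K_4)$- or a $\mathcal W^3$-minor.
\newblock \textit{The Electronic Journal of Combinatorics}, \textbf{30} (2023) \#P4.23.

\end{thebibliography}

\end{document}
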